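\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\HH{{\mathbb H}}
\newcommand\cB{{\mathcal B}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cS{{\mathcal S}}
\newcommand\one{{\mathbf 1}}
\let\wh=\widehat
\let\ol=\overline
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[On Sonine spaces]{On the Sonine spaces associated with an arbitrary Watson transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Burnol's formula for the functions $E(z)$ of the Sonine spaces from the Fourier transform to an arbitrary unimodular symbol. After renormalization it holds for almost every nonzero Sonine space. A quadratic variation of the kernel decides when renormalization is unnecessary. For the semilocal Sonine spaces the original formula holds without exception.

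\medskip\noindent\textsc{R\'esum\'e.}
La formule de Burnol est \'etendue \`a un symbole unimodulaire quelconque, avec un crit\`ere n\'ecessaire et suffisant de validit\'e.
\end{abstract}

\maketitle
\parindent=0pt
\parskip=8pt

\section{De Branges spaces and their functions}

We first fix our conventions for the theory of de~Branges \cite{bra,dym}. The axis of symmetry is the imaginary axis; the critical line is recovered by passing from $z$ to $\frac12+z$. Put $F^\#(z)=\ol{F(-\ol z)}$, and let $\HH^2$ be the Hardy space of $\Re z>0$, with the measure $|dz|/2\pi$ on the axis. A \emph{de~Branges function} is an entire function $\cE$ with $|\cE^\#|<|\cE|$ for $\Re z>0$. The space $\cB(\cE)$ consists of the entire functions $F$ such that $F/\cE$ and $F^\#/\cE$ lie in $\HH^2$, with the norm of $F/\cE$. Its reproducing kernel is
\begin{equation}\label{dB}
\frac{\cE(z)\ol{\cE(w)}-\cE^\#(z)\ol{\cE^\#(w)}}{z+\ol w}.
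\end{equation}
This kernel does not change if $\cE$ is replaced by $\alpha\cE+\beta\cE^\#$ with $|\alpha|^2-|\beta|^2=1$. A formula for $\cE$ therefore includes a choice of normalization. The formula studied here normalizes at $z=+\infty$, and the main question is whether that is possible.

\section{Sonine spaces}

For $f\in L^2(\RR)$ put $\wh f(z)=\int f(x)e^{-zx}dx$ and $\tau_hf(x)=f(x-h)$. The map $f\mapsto\wh f$ is an isometry of $L^2(a,\infty)$ onto $e^{-az}\HH^2$. Let the \emph{symbol} $\chi$ be any measurable function of modulus one on the axis, and let $k$ be the tempered distribution with $\wh k=\chi$. Define $\cF$ by
\[
\wh{\cF f}=\chi\,\ol{\wh f}\ \text{ on the axis,}\qquad\text{that is,}\qquad \cF f(x)=\int k(x+y)\ol{f(y)}\,dy .
\]
It is an antilinear isometric involution, and $\cF\tau_h=\tau_{-h}\cF$. For real $k$ the conjugation may be omitted, and the substitution $t=e^x$ gives the general Watson transform on $L^2(0,\infty)$. The conjugation, which allows complex kernels, is taken from Suzuki \cite{suz2}.

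Let $P_a$ be multiplication by $\one_{(-\infty,a)}$, and let $F_a=P_a\cF P_a$. The \emph{Sonine space}, introduced in \cite{bra64} for the Hankel transforms, is
\[
K_a=\{f\in L^2(\RR):P_af=P_a\cF f=0\}.
\]
It is stable under $\cF$, and
\begin{equation}\label{shift}
\tau_hK_a\subset K_{a-|h|}\qquad(h\in\RR).
\end{equation}
Let $\pi_a$ be the orthogonal projection onto $K_a$. For $\Re w>0$ the \emph{evaluator} $X_w^a\in K_a$ is defined by $\wh f(w)=\langle f,X^a_w\rangle$ for $f\in K_a$. We put $J_a(z,w)=\langle X^a_w,X^a_z\rangle$.

\begin{definition}
Let $K_a\ne0$. A function $E$ on $\Re z>0$ is a \emph{structure function} of $K_a$ if there is a second function $E^*$ such that $E$ and $E^*$ lie in $(1+z)e^{-az}\HH^2$, $E^*=\chi\ol E$ on the axis, and
\begin{equation}\label{kernel}
J_a(z,w)=\frac{E(z)\ol{E(w)}-E^*(z)\ol{E^*(w)}}{z+\ol w}.
\end{equation}
\end{definition}

Suppose that $\chi=\gamma^\#/\gamma$, with $\gamma$ holomorphic and without zeros in a neighbourhood of $\Re z\geq0$. For $f\in K_a$, the functions $\gamma\wh f$ and $(\gamma\wh{\cF f})^\#$ have the same boundary values, locally in $L^2$. By Morera's theorem they form one entire function. Let $\cS_a$ be the space of these functions, with the norm of $f$. In the same way $\cE=\gamma E$ is entire and $\cE^\#=\gamma E^*$. Comparing \eqref{kernel} with \eqref{dB}, we see that \emph{$\gamma E$ is a de~Branges function and $\cS_a=\cB(\gamma E)$ isometrically}.

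The cosine transform has $k(x)=2e^{x/2}\cos(2\pi e^x)$. Burnol \cite{bur1}, whose parameter is $\lambda=e^a$, solves for this kernel the two equations
\begin{equation}\label{B1}
\psi_\pm\pm\cF P_a\psi_\pm=k(\,\cdot+a),
\end{equation}
and his main theorem says that
\begin{equation}\label{B2}
E_a(z)=e^{-az}+\frac12\int_a^\infty\big(\psi_+(x)-\psi_-(x)\big)e^{-zx}dx
\end{equation}
is a structure function. He derived the differential system in $a$ in \cite{bur2}. In \cite{bur3} he treated the Hankel transform of order zero, and noted that the method applies to kernels with similar properties.

Suzuki \cite{suz1} extended the method to a class of real, continuous, piecewise differentiable kernels supported on a half-line. The most general result we know is \cite[Theorem 2.2]{suz2}, which uses the right-hand side $1$ in \eqref{B1}. It assumes that $\chi$ has a meromorphic continuation and is H\"older continuous of exponent greater than $1/2$ at $0$, that $\|F_a\|<1$, and that the integral equations satisfy three further conditions, (O2)--(O4). The semilocal Sonine spaces of Connes, Consani and Moscovici \cite{ccm} are isomorphic to those of the cosine transform but carry different norms. We know of no earlier formula for their de~Branges functions.

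This raises the problem of finding all symbols for which \eqref{B1}--\eqref{B2} is valid. We assume nothing about $\chi$. We prove a regularized formula for every nonzero $K_a$ (Theorem \ref{reg}), and show that its renormalized limit exists for almost every $a$ (Theorem \ref{ae}). Without renormalization the formula is false in general. It holds up to a threshold, outside a set of Hausdorff dimension zero, and nowhere beyond; we give a necessary and sufficient condition that locates this threshold (Theorem \ref{crit}). For gamma factors multiplied by finitely many Euler factors the formula holds for every $a$ (Corollary \ref{semi}). The exceptional sets cannot be removed (Theorem \ref{sharp}).

\section{The orthogonal projection of a regularized Dirac mass}

The operators $1\pm F_a$ need not be invertible, so we use Abel summation. For $g\in L^2(-\infty,a)$ put
\[
\|g\|_a^2=\lim_{r\uparrow1}\big\langle(1-r^2F_a^2)^{-1}g,g\big\rangle\in[0,\infty].
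\]
When $\|F_a\|<1$ this norm is equivalent to the $L^2$ norm, and one may take $r=1$ throughout.

\begin{lemma}\label{proj}
Let $f\in L^2(a,\infty)$ and $0<r<1$. The equations $\psi_\pm\pm r\cF P_a\psi_\pm=\cF f$ have unique solutions in $L^2(\RR)$, and
\[
\pi_af=f+\lim_{r\uparrow1}\tfrac12(1-P_a)(\psi_+-\psi_-),\qquad \dist(f,K_a)=\|P_a\cF f\|_a .
\]
\end{lemma}

Let $T=P_a\cF$ on $L^2(a,\infty)$ and $T'=(1-P_a)\cF$ on $L^2(-\infty,a)$. Then $TT'=1-F_a^2$, and $T'T$ is a positive linear operator with kernel $K_a$. The equations force $P_a\psi_\pm=(1\pm rF_a)^{-1}Tf$, where the inverses are real-linear, and they then define $\psi_\pm$ on all of $\RR$. With $\delta=r^{-2}-1$ we get
\[
-\tfrac r2(1-P_a)(\psi_+-\psi_-)=r^2T'(1-r^2F_a^2)^{-1}Tf=T'T(\delta+T'T)^{-1}f .
\]
By the spectral theorem this tends to $f-\pi_af$. Taking the scalar product with $f$ gives the second identity.\qed

The right-hand side of \eqref{B1} is the transform of the Dirac mass at $a$. We replace this mass by $\delta_a^\sigma(x)=\sigma e^{-\sigma(x-a)}\one_{x>a}$, where $\sigma>0$.

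\begin{definition}
Let $\psi_\pm^{\sigma,r}$ solve $\psi_\pm\pm r\cF P_a\psi_\pm=\cF\delta_a^\sigma$. Put
\begin{gather*}
G_a^\sigma(z)=\frac{\sigma e^{-az}}{\sigma+z}+\lim_{r\uparrow1}\frac12\int_a^\infty\big(\psi_+^{\sigma,r}(x)-\psi_-^{\sigma,r}(x)\big)e^{-zx}dx,\\
c_a(\sigma)=2e^{a\sigma}G_a^\sigma(\sigma).
\end{gather*}
\end{definition}

By Lemma \ref{proj}, $G_a^\sigma$ is the transform of $\pi_a\delta_a^\sigma=\sigma e^{a\sigma}X_\sigma^a$. Hence
\begin{equation}\label{c}
G_a^\sigma(z)=\sigma e^{a\sigma}J_a(z,\sigma),\qquad
c_a(\sigma)=2\sigma e^{2a\sigma}J_a(\sigma,\sigma)=\frac{\|\pi_a\delta_a^\sigma\|^2}{\|\delta_a^\sigma\|^2}\le1 .
\end{equation}
Thus $c_a(\sigma)$ is the maximum of $2\sigma|e^{a\sigma}\wh f(\sigma)|^2$ on the unit ball of $K_a$. Translating to the left and using \eqref{shift}, we see that \emph{$c_a(\sigma)$ is nonincreasing in $a$}.

\begin{theorem}\label{reg}
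Let $K_a\neq0$. Then $J_a(w,w)>0$ for $\Re w>0$, and for every $\sigma>0$
\[
E_a^\sigma(z)=\Big(1+\frac z\sigma\Big)\frac{G_a^\sigma(z)}{\sqrt{c_a(\sigma)}}
\]
is a structure function of $K_a$.
\end{theorem}

Put $b_w(z)=(z-w)/(z+\ol w)$. The relations $\wh f=b_w\wh g$ and $\wh{\cF g}=b_w\wh{\cF f}$ are equivalent. So multiplication by $b_w$ maps $\{g\in K_a:\wh{\cF g}(w)=0\}$ isometrically onto $\{f\in K_a:\wh f(w)=0\}$. In particular a zero at $w$ can always be divided out, and so $X^a_w\ne0$.

Take $w=\sigma$, $u=X^a_\sigma/\|X^a_\sigma\|$ and $v=\cF u$. The two subspaces are the orthogonal complements in $K_a$ of $v$ and of $u$. Their reproducing kernels therefore satisfy
\[
J_a(z,w)-\wh u(z)\ol{\wh u(w)}=b_\sigma(z)\ol{b_\sigma(w)}\big(J_a(z,w)-\wh v(z)\ol{\wh v(w)}\big).
\]
Since $1-b_\sigma(z)\ol{b_\sigma(w)}=2\sigma(z+\ol w)/((z+\sigma)(\ol w+\sigma))$, this is \eqref{kernel} with
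\begin{equation}\label{uv}
E=\frac{(\sigma+z)\,\wh u}{\sqrt{2\sigma}},\qquad E^*=\frac{(\sigma-z)\,\wh v}{\sqrt{2\sigma}} .
\end{equation}
We have $E^*=\chi\ol E$ on the axis, and $E=E_a^\sigma$ by \eqref{c}.\qed

\begin{remark}
The ideas of this section are classical. The last argument is de~Branges's proof of his axiomatic theorem \cite{bra}, and its conclusion is a form of the description of Toeplitz kernels by Hayashi and Hitt \cite{hay,hitt}. Abel summation of the resolvent of a Hankel operator goes back to Adamyan, Arov and Krein \cite{aak}. The new results concern the limit $\sigma\to\infty$.
\end{remark}

\section{An inequality between two evaluators}

\begin{definition}\label{holds}
We say that \emph{Burnol's formula holds at $a$} if $K_a\ne0$ and, for some constants $\omega_\sigma$ of modulus one, $\omega_\sigma G_a^\sigma$ converges pointwise to a structure function of $K_a$ as $\sigma\to\infty$.
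\end{definition}

Let $E$ be any structure function of $K_a$, and put $\Theta=E^*/E$. As $J_a(z,z)>0$, the function $E$ has no zeros and $|\Theta|<1$ in $\Re z>0$. As $|\Theta|=1$ on the axis, $\Theta$ is not constant, so $E$ and $E^*$ are linearly independent. Every $\alpha E+\beta E^*$ with $|\alpha|^2-|\beta|^2=1$ is again a structure function.

\begin{lemma}\label{conv}
There are constants $\omega_\sigma$ of modulus one for which $\omega_\sigma E_a^\sigma$ converges pointwise if and only if $\Theta(\sigma)$ has a limit in the open unit disc. The limit of $\omega_\sigma E_a^\sigma$ is then a structure function. Burnol's formula holds at $a$ if and only if, in addition, $c_a(\sigma)\to1$. If $k$ is real, one may take $\omega_\sigma=1$.
\end{lemma}

By \eqref{kernel} and \eqref{c},
\begin{equation}\label{coef}
\begin{split}
(1+z/\sigma)\,G_a^\sigma&=e^{a\sigma}\big(\ol{E(\sigma)}E-\ol{E^*(\sigma)}E^*\big),\\
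c_a(\sigma)&=e^{2a\sigma}\big(|E(\sigma)|^2-|E^*(\sigma)|^2\big).
\end{split}
\end{equation}
So $E_a^\sigma$ is a unimodular multiple of $(E-\ol{\Theta(\sigma)}E^*)/\sqrt{1-|\Theta(\sigma)|^2}$. By linear independence, pointwise convergence means convergence of the two coefficients. This proves the first two assertions and the sufficiency in the third.

Conversely, suppose that $\omega_\sigma G_a^\sigma$ tends to a structure function, and use this function as $E$ in \eqref{coef}. Then $e^{a\sigma}|E(\sigma)|\to1$ and $e^{a\sigma}E^*(\sigma)\to0$, so $c_a(\sigma)\to1$.

If $k$ is real, $K_a$ is stable under conjugation and $J_a(1,\sigma)$ is real. It never vanishes, by \eqref{kernel}, so it is positive. Thus $E_a^\sigma(1)>0$, and the convergence of $\omega_\sigma E_a^\sigma(1)$ to a nonzero limit implies that of $\omega_\sigma$.\qed

Let $d_a(\sigma,w)$ be the distance from $\Theta(\sigma)$ to $\Theta(w)$ in the hyperbolic metric $|d\zeta|/(1-|\zeta|^2)$ of the disc, which is complete. By \eqref{kernel}, for $\sigma,w>0$,
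\begin{equation}\label{cosh}
\cosh^2d_a(\sigma,w)=\frac{|1-\Theta(\sigma)\ol{\Theta(w)}|^2}{(1-|\Theta(\sigma)|^2)(1-|\Theta(w)|^2)}
=\frac{(\sigma+w)^2}{4\sigma w}\,\frac{|\langle X^a_w,X^a_\sigma\rangle|^2}{\|X^a_w\|^2\|X^a_\sigma\|^2}.
\end{equation}
The next inequality is our main tool. It bounds the motion of $\Theta$ in the spectral variable by the variation in $a$ of a monotone function.

\begin{lemma}\label{key}
If $K_a\ne0$ and $0<w<\sigma$, then
\[
\sinh^2d_a(\sigma,w)\le\frac{\sigma^2-w^2}{2w}\int_0^\infty e^{-(\sigma+w)h}\Big(1-\frac{c_{a+h}(w)}{c_a(w)}\Big)dh .
\]
\end{lemma}

The projections $\pi_{a+h}$, $h\ge0$, are left continuous and decrease to $0$. Let $Y\geq0$ be the self-adjoint operator in $K_a$ whose spectral projection for $[h,\infty)$ is $\pi_{a+h}$. For $y>0$ we have $\pi_{a+h}X_y^a=X_y^{a+h}$. Fubini's theorem and \eqref{c} give, for real $t$,
\[
\frac{\|e^{tY/2}X_y^a\|^2}{\|X_y^a\|^2}=1+t\int_0^\infty e^{(t-2y)h}\,\frac{c_{a+h}(y)}{c_a(y)}\,dh .
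\]
For $y=\sigma$ and $t=\sigma-w$ this is at most $2\sigma/(\sigma+w)$, because $c_{a+h}\le c_a$. For $y=w$ and $t=w-\sigma$ it equals $2w/(\sigma+w)+(\sigma-w)I$, where $I$ is the integral in the statement. Now
\[
|\langle X_w^a,X_\sigma^a\rangle|\le\|e^{(w-\sigma)Y/2}X^a_w\|\,\|e^{(\sigma-w)Y/2}X^a_\sigma\|,
\]
and \eqref{cosh} yields $\cosh^2d_a(\sigma,w)\le1+(\sigma^2-w^2)I/(2w)$.\qed

\section{The functions $E(z)$ for the Sonine spaces}

\begin{theorem}\label{ae}
Let $\chi$ be any symbol. For almost every $a$ with $K_a\ne0$ there are constants $\omega_\sigma$ of modulus one, equal to $1$ if $k$ is real, such that
\begin{equation}\label{lim}
E_a(z)=\lim_{\sigma\to\infty}\omega_\sigma\frac{G_a^\sigma(z)}{\sqrt{c_a(\sigma)}}
\end{equation}
exists for $\Re z>0$ and is a structure function of $K_a$.
\end{theorem}

Fix $b$ with $K_b\neq0$; it is enough to treat almost every $a<b$. Take a nonzero element of $K_b$ and translate it to the left until its support begins exactly at $b$. Its image under $\cF$ moves to the right, so the translate $f$ is still in $K_b$. The classical formula for the left end of the support gives $\limsup_{w\to\infty}w^{-1}\log|\wh f(w)|=-b$. Since $c_b(w)\ge2w|e^{bw}\wh f(w)|^2/\|f\|^2$, we can choose $w_n>0$ such that the functions $g_n(a)=-\log c_a(w_n)$ satisfy $\sum g_n(b)/w_n<\infty$.

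Each $g_n$ is nonnegative and nondecreasing on $(-\infty,b]$. Hence
\[
\int_{-\infty}^b\sum_n\frac{g_n'(a)}{w_n}\,da\le\sum_n\frac{g_n(b)}{w_n}<\infty .
\]
For almost every $a<b$, therefore, all the derivatives $g_n'(a)$ exist and $g_n'(a)/w_n\to0$. At such a point $1-c_{a+h}(w_n)/c_a(w_n)$ lies in $[0,1]$ and equals $g_n'(a)h+o(h)$ as $h\downarrow0$. Lemma \ref{key} gives
\[
\limsup_{\sigma\to\infty}\ \sinh^2d_a(\sigma,w_n)\le\frac{g_n'(a)}{2w_n}.
\]
So $\Theta(\sigma)$ eventually stays in hyperbolic discs of arbitrarily small radius. It converges in the open disc, and Lemma \ref{conv} applies.\qed

\begin{remark}
For a canonical system given in advance, a limit of the Weyl function at infinity corresponds to a Ces\`aro limit of the Hamiltonian \cite[Theorem 3.1]{ekt}. Theorem \ref{ae} is the counterpart of Lebesgue's differentiation theorem in that setting, although its proof uses no differential equation. The quantity $-\log c_a(\sigma)$ is close in spirit to the entropy function of Bessonov and Denisov \cite{bd}.
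\end{remark}

We next decide when the factor $\sqrt{c_a(\sigma)}$ can be left out. Let $\kappa$ be a primitive of $k$. Its increments are square integrable, since
\[
\Delta_{a,h}(x):=\kappa(x+a+h)-\kappa(x+a)=\cF\one_{(a,a+h)}(x).
\]

\begin{theorem}\label{crit}
Let $\chi$ be any symbol and let $-\infty<a_*\le+\infty$. The following are equivalent.
\begin{itemize}
\item[(i)] Burnol's formula holds at every $a<a_*$ outside a set of Hausdorff dimension zero.
\item[(ii)] For every $a<a_*$ it holds at some point $b\ge a$.
\item[(iii)] For every $a<a_*$ we have $c_a(\sigma)\to1$ as $\sigma\to\infty$.
\item[(iv)] For every $a<a_*$ we have $\|P_a\Delta_{a,h}\|_a^2=o(h)$ as $h\downarrow0$.
\end{itemize}
In particular there is a threshold in $[-\infty,+\infty]$ below which the formula holds outside a set of dimension zero, and above which it never holds.
\end{theorem}

It is clear that (i) implies (ii). Lemma \ref{conv} and the monotonicity of $c_a$ show that (ii) implies (iii).

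We show that (iii) and (iv) are equivalent. For $\phi\in L^2(0,\infty)$ put $\phi_h(x)=h^{-1/2}\phi(x/h)$. Let $M$ be the set of $\phi$ such that $\dist(\tau_a\phi_h,K_a)\to0$ as $h\downarrow0$, for every $a<a_*$. It is a closed subspace. If $a<b<a_*$, $t>0$ and $h$ is small, then $|a-b+th|\le b-a$, and \eqref{shift} gives
\[
\dist\big(\tau_a(\tau_t\phi)_h,K_a\big)=\dist\big(\tau_{a-b+th}\tau_b\phi_h,K_a\big)\le\dist(\tau_b\phi_h,K_b).
\]
So $M$ is stable under right translations. By \eqref{c}, condition (iii) says that $e^{-x}\in M$. By Lemma \ref{proj}, condition (iv) says that $\one_{(0,1)}\in M$. The transforms $1/(1+z)$ and $(1-e^{-z})/z$ are both outer. By the Beurling--Lax theorem, each condition means that $M=L^2(0,\infty)$.

Finally assume (iii), and fix $b<a_*$. Then $K_b\ne0$. For large $n$ the nondecreasing function $g_n(a)=-\log c_a(2^n)$ takes its values in $[0,1]$ on $(-\infty,b]$. Put $h_n=n2^{-n}$ and
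\[
N_n=\{a\le b-h_n:\ g_n(a+h_n)-g_n(a)>n^{-4}\}.
\]
This set contains at most $n^4$ points at mutual distances at least $h_n$, so it is covered by $n^4$ intervals of length $2h_n$. As $\sum n^4h_n^\alpha<\infty$ for every $\alpha>0$, the set $\limsup N_n$ has Hausdorff dimension zero.

Let $a<b$ lie outside this set. We split the integral of Lemma \ref{key} at $h_n$ and obtain, for large $n$,
\[
\sinh^2d_a(\sigma,2^n)\le n^{-4}+e^{-2n}\qquad(2^n<\sigma\le2^{n+1}).
\]
These distances are $O(n^{-2})$, so $\Theta(\sigma)$ converges in the open disc. By Lemma \ref{conv}, Burnol's formula holds at $a$. Letting $b$ increase to $a_*$ along a sequence gives (i).\qed

When the equations are well posed, the criterion involves the kernel alone.

\begin{corollary}\label{atoms}
Suppose that $\|F_a\|<1$ for all $a<a_*$. The conditions of Theorem \ref{crit} hold if and only if $\kappa$ has zero quadratic variation below $2a_*$:
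\begin{equation}\label{qv}
\lim_{h\downarrow0}\frac1h\int_{-\infty}^{b}|\kappa(x+h)-\kappa(x)|^2dx=0\qquad\text{for all }b<2a_* .
\end{equation}
If moreover $k$ is a finite measure on each of these half-lines, they hold if and only if $k$ has no atom in $(-\infty,2a_*)$.
\end{corollary}

The first assertion is (iv), because $\|\cdot\|_a$ is equivalent to the $L^2$ norm. The second is Wiener's classical computation. For a finite measure $\mu$,
\[
\frac1h\int\big|\mu\big((x,x+h]\big)\big|^2dx=\iint\Big(1-\frac{|x-y|}h\Big)_+d\mu(x)\,d\ol\mu(y),
\]
and this tends to $0$ if $\mu$ has no atom. On the other hand, an atom of $k$ at $x_0<b$ contributes $|k(\{x_0\})|^2+o(1)$ to the mean in \eqref{qv}, through $x\in(x_0-h,x_0)$.\qed

For example, let $\chi=(q+e^{-z})/(1+qe^{-z})$ with $0<q<1$. On $(-\infty,1)$ the kernel is a mass $q$ at the origin. For $a<1/2$ we have $\|F_a\|\le q$, and $\wh\phi/(1+qe^{-z})$ is the transform of an element of $K_a$ for each $\phi\in L^2(a,1-a)$. The threshold is $0$, so Burnol's formula fails for all the nonzero spaces with $0<a<1/2$.

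We turn to symbols for which there is no exceptional point and no limit is needed. Let $H^s$ denote the Sobolev spaces on $\RR$. The transform $\cF$ is an isometry of each of them, and $P_a$ is bounded on $H^s$ for $|s|<1/2$ \cite{str}. In particular $e^{-zx}\one_{x>a}\in H^s$ for $s<1/2$ and $\Re z>0$.

\begin{theorem}\label{strip}
Suppose that $\chi$ extends to a bounded holomorphic function in a strip $0<\Re z<2\eta$, and that $\chi(\eta+i\xi)=O(|\xi|^{-\varepsilon})$ as $|\xi|\to\infty$, with $0<\varepsilon<1/2$. Fix $s\in(\frac12-\varepsilon,\frac12)$. For every real $a$:
\begin{itemize}
\item[(i)] $K_a\neq0$, and the equations \eqref{B1} have unique solutions $\psi_\pm$ in $k(\,\cdot+a)+H^{-s}$;
\item[(ii)] the function \eqref{B2}, with the integral read as the pairing of $H^{-s}$ and $H^s$, is the limit of $G_a^\sigma$ and is a structure function of $K_a$.
\end{itemize}
\end{theorem}

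By Cauchy's theorem, $e^{-\eta x}k$ has Fourier transform $\chi(\eta+i\xi)$. Let $\rho$ be smooth, equal to $1$ on $(-\infty,2a+1]$ and to $0$ near $+\infty$. Then $\rho e^{\eta x}$ is a Schwartz function. So $\rho k$ has a continuous Fourier transform which is $O(|\xi|^{-\varepsilon})$, and $\rho k\in H^{-s}$. This defines $P_ak(\,\cdot+a)$ in $H^{-s}$.

The operator $F_a$ is unchanged if $k$ is replaced by $\rho k$. Approximate the Fourier transform of $\rho k$ uniformly by test functions. This exhibits $F_a$, on each $H^t$ with $|t|<1/2$, as a norm limit of operators of the same form with Schwartz functions $k_n$ in place of $k$. These are compact, because $k_n(x+y)$ agrees for $x,y<a+1$ with a Schwartz function on $\RR^2$. So $F_a$ is compact on $H^t$, for every $a$.

If $\|F_a\|=1$ on $L^2$, compactness gives $f\ne0$ with $f$ and $\cF f$ supported in $(-\infty,a]$. The translates $\tau_hf$, $|h|<1$, are linearly independent and fixed by the compact operator $F_{a+1}^2$, which is impossible. (This use of translations is due to Amrein and Berthier \cite{ab}.) Thus $\|F_a\|<1$. It follows that $1-F_a^2$ is injective on $H^s\subset L^2$, hence invertible there, and by duality invertible on $H^{-s}$. The same then holds for $1\pm F_a$, and the unique solutions of \eqref{B1} are
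\begin{equation}\label{sol}
\psi_\pm=k(\,\cdot+a)\mp\cF(1\pm F_a)^{-1}P_ak(\,\cdot+a).
\end{equation}

We have $\cF\delta_a^\sigma=k_\sigma(\,\cdot+a)$, where $\wh{k_\sigma}=\sigma\chi/(\sigma-z)$. For $\sigma>4\eta$ the Fourier transform of $e^{-\eta x}k_\sigma$ is $\sigma\chi(\eta+i\xi)/(\sigma-\eta-i\xi)$. Therefore
\[
\|\rho k_\sigma\|_{L^2}^2=O(\sigma^{1-2\varepsilon}),\qquad \rho k_\sigma\to\rho k\ \text{ in }H^{-s}.
\]
Since $\|\delta_a^\sigma\|^2=\sigma/2$, the first relation and Lemma \ref{proj} give $1-c_a(\sigma)=O(\sigma^{-2\varepsilon})$. In particular $K_a\ne0$. The second relation and \eqref{sol} show that $\psi_+^{\sigma,1}-\psi_-^{\sigma,1}\to\psi_+-\psi_-$ in $H^{-s}$. Hence both $G_a^\sigma$ and $E_a^\sigma$ tend to \eqref{B2}, which is a structure function by Lemma \ref{conv}.\qed

\begin{corollary}\label{semi}
Let $d\ge1$, $n\ge0$, and
\[
\gamma(z)=Q^z\prod_{j=1}^d\Gamma(\alpha_jz+\beta_j)\prod_{l=1}^n\big(1-q_le^{-t_lz}\big)^{-1},
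\]
where $Q,\alpha_j,\Re\beta_j,t_l>0$ and $|q_l|<1$. Let $\chi=\gamma^\#/\gamma$. For every real $a$,
\[
\cE_a(z)=\gamma(z)\Big(e^{-az}+\frac12\int_a^\infty\big(\psi_+(x)-\psi_-(x)\big)e^{-zx}dx\Big)
\]
extends to a de~Branges function, and $\cS_a=\cB(\cE_a)$ isometrically.
\end{corollary}

Indeed, for small $\eta$ the function $\chi$ is holomorphic in $0\le\Re z\le2\eta$, and there Stirling's formula gives $|\chi(x+i\xi)|\le C(1+|\xi|)^{-2x\sum\alpha_j}$.\qed

This contains the theorem of \cite{bur1}, the Hankel transforms of all orders $\nu>-1$, and all the semilocal spaces of \cite{ccm}. For the latter, $\gamma(z)$ is a constant multiple of $\prod_{v\in S}L_v(\frac12+z)$, with $S$ a finite set of places containing $\infty$. (For compactness and the uncertainty principle in this setting, see also \cite{cc,acl}.) Distributions cannot be avoided here. For $S=\{\infty,p\}$ the kernel, in the variable $t=e^x$, is the lacunary series
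\[
2\Big(1-\frac1p\Big)\sum_{j\ge0}\cos(2\pi p^jt)-\frac2p\cos\frac{2\pi t}p ,
\]
whose coefficients do not tend to zero.

Burnol also identifies $E_a(w)$ with the jump of the evaluator at $a$. This remains true in quadratic mean.

\begin{theorem}
Suppose that the conditions of Theorem \ref{crit} hold, that $a<a_*$, and that $G_a^\sigma$ converges pointwise to $E_a$. Then for $\Re w>0$
\[
\lim_{h\downarrow0}\frac1h\int_a^{a+h}\big|X_w^a(x)-\ol{E_a(w)}\big|^2dx=0 .
\]
\end{theorem}

Let $\sigma=1/h$, let $u,v,E,E^*$ be as in \eqref{uv}, and put $u_0=\delta_a^\sigma/\|\delta_a^\sigma\|$. Then $\|u-u_0\|^2=2-2\sqrt{c_a(\sigma)}\to0$. Choose $b\in(a,a_*)$. As $c_b(\sigma)\to1$, the distance from $u_0$ to $\tau_{a-b}K_b$ tends to $0$. The image of this space under $\cF$ consists of functions vanishing below $2b-a$. So the norm of $v$ in $L^2(a,a+h)$ tends to $0$.

By \eqref{kernel},
\[
\sqrt{2\sigma}\,\wh{X_w^a}=\ol{E(w)}\,\frac{z+\sigma}{z+\ol w}\,\wh u+\ol{E^*(w)}\,\frac{z-\sigma}{z+\ol w}\,\wh v ,
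\]
where $E(w)=E_a^\sigma(w)\to E_a(w)$ and $|E^*(w)|<|E(w)|$. The two multipliers act as $f\mapsto f+(\pm\sigma-\ol w)\int_a^xe^{-\ol w(x-y)}f(y)dy$, with norm at most $2+h|w|$ on $L^2(a,a+h)$. The first sends $u_0$ to $\sqrt{2\sigma}e^{-\ol w(x-a)}$. Hence $X_w^a-\ol{E(w)}e^{-\ol w(x-a)}$ has norm $o(\sqrt h)$ in $L^2(a,a+h)$.\qed

\section{The exceptional sets}

The following examples show that ``almost every'' is optimal in Theorem \ref{ae}, that the exceptional set of Theorem \ref{crit} can be uncountable, and that Corollary \ref{atoms} needs its hypothesis.

\begin{theorem}\label{sharp}
\begin{itemize}
\item[(i)] For every null set $N\subset(0,1)$ there is a real kernel such that $K_a\neq0$ for $a<1$ and the limit \eqref{lim} exists at no point of $N$.
\item[(ii)] For every compact set $N\subset(0,1)$ of logarithmic capacity zero there is a real kernel which satisfies the conditions of Theorem \ref{crit} with $a_*=1$, and for which Burnol's formula holds at no point of $N$.
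\item[(iii)] There is a real kernel, square integrable on $(-\infty,0)$, such that $K_a\ne0$ for $a<-1/2$ and Burnol's formula holds nowhere.
\end{itemize}
\end{theorem}

For (i) and (ii) we use strings. Let $m>0$ on $(0,1)$, with $m$ and $1/m$ integrable, and solve
\[
\partial_xA=-zB/m,\qquad\partial_xB=-zmA,\qquad A(1,z)=1,\quad B(1,z)=0 .
\]
We use the following standard facts \cite{bra,dym}. For $0\le a<1$, the function $\cE_a=A(a,\cdot)+B(a,\cdot)$ is a de~Branges function of Cartwright class and of exponential type $1-a$, without zeros on the axis. Moreover $\cB(\cE_a)$ is isometrically the subspace of $\cB(\cE_0)$ formed by the functions of type at most $1-a$; this follows from the Krein--de~Branges type formula and de~Branges's ordering theorem.

Take $\gamma=\cE_0$ and $\chi=\gamma^\#/\gamma$. The last fact says that $\cS_a=\cB(\cE_a)$, so $\cE_a/\gamma$ is a structure function of $K_a$. For this function $\Theta(\sigma)=(1-R(a))/(1+R(a))$, where $R(x)=B(x,\sigma)/A(x,\sigma)\ge0$ satisfies
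\begin{equation}\label{ric}
-R'=\sigma(m-R^2/m),\qquad R(1)=0 .
\end{equation}
The right-hand side of this equation increases with $m$.

(i) Take open sets $U_n\supset N$ of measure at most $2^{-n}$, and put $m=1+\sum\one_{U_n}$. Given $a\in N$ and $L>0$, we have $m\ge L$ on some interval $(a,a+h)$. Comparison in \eqref{ric} gives $R(a)\ge L\tanh(\sigma h)$. Hence $R(a)\to\infty$ and $\Theta(\sigma)\to-1$, and Lemma \ref{conv} concludes.

(ii) Logarithmic capacity and $H^{1/2}$ capacity have the same null sets \cite{ah}. So there are continuous functions $\varphi_n\ge0$, supported in a fixed compact subset of $(0,1)$, with $\varphi_n\ge1$ near $N$ and $\|\varphi_n\|_{H^{1/2}}\le2^{-n}$. Put $\varphi=\sum\varphi_n$, $\ell=\sin\varphi$ and $m=e^\ell$. Both $\varphi$ and $\ell$ lie in $H^{1/2}$.

Fix $0<a<b<1$ and let $y=\log R$, so that $y'=2\sigma\sinh(y-\ell)$. Comparison gives $e^{-1}\tanh(\sigma(1-x))\le R(x)\le e$. Thus $y$ is bounded on $[0,b]$, uniformly for $\sigma\ge1$. For any constant $L\in[-1,1]$ it follows that $|y-L|'\ge2\sigma|y-L|-C\sigma|\ell-L|$ almost everywhere on $[0,b]$. Hence
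\begin{equation}\label{track}
|y(x)-L|\le Ce^{-2\sigma(b-a)}+C\sigma\int_0^\infty e^{-2\sigma h}|\ell(x+h)-L|\,dh\qquad(0\le x\le a).
\end{equation}
With $x=L=0$ this gives $y(0)\to0$, so $c_0(\sigma)=1-\chi(\sigma)^2\to1$. Next take $L=\ell(x)$. Since $\|\ell(\cdot+h)-\ell\|_{L^2}=o(\sqrt h)$, Minkowski's inequality gives $\int_0^a(y-\ell)^2dx=o(1/\sigma)$. By \eqref{coef} we have $c_a(\sigma)=4e^{2a\sigma}A(a,\sigma)B(a,\sigma)/\gamma(\sigma)^2$, and so
\[
\log\frac{c_0(\sigma)}{c_a(\sigma)}=2\sigma\int_0^a\big(\cosh(y-\ell)-1\big)dx\longrightarrow0 .
\]
This proves condition (iii) of Theorem \ref{crit} with $a_*=1$.

Now let $a\in N$. The mean $\Phi(\sigma)=2\sigma\int_0^\infty e^{-2\sigma h}\varphi(a+h)dh$ is continuous in $\sigma$ and tends to $\infty$. The variance of $\varphi(a+h)$ for the same probability measure is
\[
2\int_0^\infty\!\!\int_0^\infty\sigma^2(h-h')^2e^{-2\sigma(h+h')}\,\frac{|\varphi(a+h)-\varphi(a+h')|^2}{(h-h')^2}\,dh\,dh' .
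\]
It tends to $0$ by dominated convergence, because $\varphi\in H^{1/2}$. Thus \eqref{track}, with $L=\sin\Phi(\sigma)$, gives $y(a)-\sin\Phi(\sigma)\to0$. So $\Theta(\sigma)$ has no limit, and the formula fails at $a$.

(iii) Let $z_n=2^{-|n|}+2\pi in$ for $n\in\ZZ$, let $\Pi=\prod b_{z_n}$, and put $\chi=\ol\Pi$. The norms $\|b_{z_n}-1\|_{\HH^2}=(2\Re z_n)^{1/2}$ are summable, so $\Pi-1\in\HH^2$. Thus $k$ is the Dirac mass at $0$ plus a square integrable function, and \eqref{qv} holds with $a_*=0$.

Let $a<-1/2$. The condition $P_a\cF f=0$ says that $\ol{f(-x)}$ has its transform in $\Pi e^{-az}\HH^2$. So $K_a$ is the kernel of the operator
\[
U:L^2(a,-a)\to\ell^2(\ZZ),\qquad (Uf)_n=\int f(x)e^{\ol{z_n}x}dx .
\]
Let $U_0$ be the same operator with $2\pi in$ in place of $z_n$. It is surjective with a kernel of infinite dimension, and $U-U_0$ is Hilbert--Schmidt. By the stability of the semi-Fredholm index, $K_a$ has infinite dimension.

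The unit vectors $f_h=h^{-1/2}\one_{(a,a+h)}$ tend weakly to $0$, and $\|U_0f_h\|=1$ for $h\le1$. Hence $\|Uf_h\|\to1$ and $\liminf\dist(f_h,K_a)\ge1/\|U\|$. By Lemma \ref{proj}, condition (iv) of Theorem \ref{crit} fails for every $a_*$. The threshold is therefore $-\infty$.\qed

The exact class of exceptional sets in Theorem \ref{crit}, between capacity zero and dimension zero, is not determined here. Nor have we studied the differential system of \cite{bur2,suz2} at this level of generality.

\begin{thebibliography}{99}
\parskip=0pt

\bibitem{ah} D.~R. Adams, L.~I. Hedberg, \emph{Function spaces and potential theory}, Springer, 1996.

\bibitem{aak} V.~M. Adamyan, D.~Z. Arov, M.~G. Krein, \emph{Infinite Hankel matrices and generalized Carath\'eodory--Fej\'er and I.~Schur problems}, Funct. Anal. Appl. 2 (1968), 269--281.

\bibitem{ab} W.~O. Amrein, A.~M. Berthier, \emph{On support properties of $L^p$-functions and their Fourier transforms}, J. Funct. Anal. 24 (1977), 258--267.

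\bibitem{acl} R. Andrews, A. Connes, A. La Gatta, \emph{The uncertainty operator, the Weil ground state and the zeros of zeta: a numerical study and conditional positivity of the Weil quadratic form}, arXiv:2611.13129.

\bibitem{bd} R. Bessonov, S. Denisov, \emph{A spectral Szeg\H{o} theorem on the real line}, Adv. Math. 359 (2020), 106851.

\bibitem{bra64} L. de Branges, \emph{Self-reciprocal functions}, J. Math. Anal. Appl. 9 (1964), 433--457.

\bibitem{bra} L. de Branges, \emph{Hilbert spaces of entire functions}, Prentice-Hall, 1968.

\bibitem{bur1} J.-F. Burnol, \emph{Sur les ``espaces de Sonine'' associ\'es par de Branges \`a la transformation de Fourier}, C. R. Acad. Sci. Paris, Ser. I 335 (2002), 689--692.

\bibitem{bur2} J.-F. Burnol, \emph{Des \'equations de Dirac et de Schr\"odinger pour la transformation de Fourier}, arXiv:math/0302102.

\bibitem{bur3} J.-F. Burnol, \emph{Scattering, determinants, hyperfunctions in relation to $\Gamma(1-s)/\Gamma(s)$}, arXiv:math/0602425.

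\bibitem{cc} A. Connes, C. Consani, \emph{Quasi-inner functions and local factors}, J. Number Theory 226 (2021), 139--167.

\bibitem{ccm} A. Connes, C. Consani, H. Moscovici, \emph{Zeta zeros and prolate wave operators}, arXiv:2310.18423.

\bibitem{dym} H. Dym, H.~P. McKean, \emph{Gaussian processes, function theory, and the inverse spectral problem}, Academic Press, 1976.

\bibitem{ekt} J. Eckhardt, A. Kostenko, G. Teschl, \emph{Spectral asymptotics for canonical systems}, arXiv:1412.0277.

\bibitem{hay} E. Hayashi, \emph{The kernel of a Toeplitz operator}, Integral Equations Operator Theory 9 (1986), 588--591.

\bibitem{hitt} D. Hitt, \emph{Invariant subspaces of $H^2$ of an annulus}, Pacific J. Math. 134 (1988), 101--120.

\bibitem{str} R.~S. Strichartz, \emph{Multipliers on fractional Sobolev spaces}, J. Math. Mech. 16 (1967), 1031--1060.

\bibitem{suz1} M. Suzuki, \emph{An inverse problem for a class of lacunary canonical systems with diagonal Hamiltonian}, arXiv:1907.07838.

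\bibitem{suz2} M. Suzuki, \emph{Chains of reproducing kernel Hilbert spaces generated by unimodular functions}, arXiv:2012.11121.

\end{thebibliography}

\end{document}
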